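\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\bp}{{\bf P}}
\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}

\begin{document}

\centerline{\Large\bf A SHORT PROOF OF THE CUTPOINT CRITERION}

\medskip
\centerline{\Large\bf FOR NEAREST NEIGHBOR RANDOM WALKS}

\bigskip\bigskip
\noindent
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\bf Abstract} We give a short proof of the series test of Cs\'aki,
F\"oldes and R\'ev\'esz for the number of cutpoints and strong cutpoints
of a transient nearest neighbor walk on the half-line. It uses only the
gambler's ruin formula and the strong Markov property. No growth or
monotonicity condition on the terms of the series is needed, so it also
proves their conjecture that the two kinds of cutpoints are finite or
infinite in number together.

\section{Introduction}

Consider a Markov chain $X_0=0,X_1,X_2,\ldots$ on the nonnegative
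integers which steps from $i$ to $i+1$ with probability $E_i$, and to
$i-1$ otherwise. Here
$$
E_0=1,\qquad E_i=\frac12+p_i,\quad 0\le p_i<\frac12,\quad i=1,2,\ldots
$$
Put
$$
U_i:=\frac{1-E_i}{E_i},\qquad r_0:=1,\qquad r_k:=U_1\cdots U_k,\qquad
t_k:=\sum_{i=k}^\infty r_i .
$$
The condition $p_i\ge0$ says that $r_0\ge r_1\ge r_2\ge\ldots$ It is
classical that the chain is transient exactly when $t_0<\infty$
(Chung \cite{CH}, Part I, \S12). We assume transience from now on and
write
$$
D(k):=\frac{t_k}{r_k}=1+\sum_{j=1}^\infty U_{k+1}\cdots U_{k+j}.
$$

Let $T_k$ be the time of the first visit to $k$, which is finite a.s.
The site $k$ is a {\it cutpoint} if it is not visited after $T_{k+1}$.
It is a {\it strong cutpoint} if it is not visited after $T_k$, that is,
if it is visited just once. The second property implies the first.

James, Lyons and Peres \cite{JLP} discovered that a transient walk may
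have only finitely many cutpoints. Cs\'aki, F\"oldes and R\'ev\'esz then
gave the following test.

\medskip\noindent
{\bf Theorem A} (\cite{CFR}, Theorem 1.1) {\it If the series
\begin{equation}\label{series}
\sum_{k=2}^\infty\frac1{D(k)\log k}
\end{equation}
converges, then the number of cutpoints is a.s.\ finite. If it diverges,
and $D(k)\le\delta k\log k$ for some $\delta>0$ and all large $k$, then
the number of strong cutpoints is a.s.\ infinite.}

\medskip
They expected the bound on $D(k)$ to be unnecessary, and conjectured that
there are finitely many cutpoints precisely when there are finitely many
strong ones (\cite{CFR}, Remark 3 and Conjecture 1.1).

The divergent part is proved in \cite{CFR} by the second moment method.
One passes to the sites $[k\log k]$ by an equiconvergence lemma, bounds
the correlations separately for near and distant pairs, and applies a
Borel--Cantelli lemma for dependent events. Wang and Wang (\cite{WW},
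Remark 1) record, on information from F\"oldes, that this argument also
requires $D(k)$ to be increasing. In their Section 3 they give it in an
abstract form under both extra assumptions, and they apply it to weak
cutpoints and to sites with a given local time.

For processes with longer jumps see Tang and Wang \cite{TW} and Lo,
Menshikov and Wade \cite{LMW}. Halberstam and Hutchcroft \cite{HH}
obtained a related sufficient condition for a general Markov chain to
have infinitely many cut times, in terms of the decay of the Green
function along the path.

We prove Theorem A with neither extra assumption.

\begin{theorem}
Let the walk be transient, with $0\le p_i<1/2$ for all $i\ge1$.
\begin{itemize}
\item If {\rm(\ref{series})} converges, then a.s.\ there are finitely
many cutpoints.
\item If {\rm(\ref{series})} diverges, then a.s.\ there are infinitely
many strong cutpoints.
\end{itemize}
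\end{theorem}

\noindent
{\bf Remark 1.} The two cases are exhaustive and strong cutpoints are
cutpoints, so Conjecture 1.1 of \cite{CFR} follows.

\smallskip\noindent
{\bf Remark 2.} For the convergent part we condition on the {\it last}
cutpoint in an interval. This is the idea of \cite{JLP}, used also in
\cite{CFR}. Our only change is a single weighted summation in place of
the dyadic blocks and the Borel--Cantelli lemma.

\smallskip\noindent
{\bf Remark 3.} The main simplification is in the divergent part. There
one exact equation for the law of the {\it first} strong cutpoint
replaces the whole second moment argument, and gives probability one
directly. Summing a first entrance decomposition against weights is a
familiar device in renewal and potential theory; see e.g.\ Benjamini,
Pemantle and Peres \cite{BPP}. The closest argument for cutpoints known
to us is in \cite{HH}. It avoids second moments by comparing, on each
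scale, the expected number of certain cut times with their expected
number given that there is one. Our omission of the sites with
$D(k)>k^2$ parallels the omission of small drops of the Green function
in that paper.

\smallskip
Section 2 recalls two elementary facts. The two parts of Theorem 1.1 are
proved in Sections 3 and 4. Section 5, which the proof does not use,
discusses the hypotheses.

\section{Preliminary results}

The first fact is the gambler's ruin formula.

\medskip\noindent
{\bf Lemma A} {\it Let $0\le j<k$. The walk started at $j+1$ reaches $k$
before $j$ with probability $r_j/(t_j-t_k)$, and never reaches $j$ with
probability $r_j/t_j=1/D(j)$.}

\medskip\noindent
{\bf Proof.} Since $E_ir_i=(1-E_i)r_{i-1}$, the function $i\mapsto t_i$
is harmonic at every $i\ge1$. So the first probability $q$ satisfies
$t_{j+1}=qt_k+(1-q)t_j$. For the second, let $k\to\infty$. $\Box$

\medskip
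The second fact is the integral comparison known from the Abel--Dini
theorem.

\medskip\noindent
{\bf Lemma B} {\it For $m\ge0$,}
$$
\sum_{k=m}^\infty\frac{r_k}{r_m+\cdots+r_k}\le1+\log D(m).
$$

\noindent
{\bf Proof.} Write $s_k=r_m+\cdots+r_k$. The first term is $1$, and for
$k>m$ we have $r_k/s_k\le\int_{s_{k-1}}^{s_k}dx/x$. These integrals add
up to $\log(t_m/r_m)$. $\Box$

\section{Proof of the convergent part}

Fix $n\ge2$ and $N\ge2n$. Let $L$ be the largest cutpoint in $[n,N]$,
with $L=0$ if there is none.

Let $n\le j\le k\le N$. The event $\{L=k\}$ depends only on the path from
time $T_{k+1}$ on. On this event, $j$ is a cutpoint if and only if it is
not visited between $T_{j+1}$ and $T_{k+1}$. By the strong Markov
property the latter event is independent of $\{L=k\}$, and by Lemma A
its probability is $r_j/(r_j+\cdots+r_k)\ge1/(k-j+1)$. Hence
$$
\frac1{D(j)}=\bp(j\mbox{ is a cutpoint})
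\ge\sum_{k=j}^N\frac{\bp(L=k)}{k-j+1}.
$$
Divide by $\log j$ and sum over $j$. As $\log j\le\log k$ and
$\sum_{j=n}^k1/(k-j+1)\ge\log(k-n+2)$, we get
$$
\sum_{j=n}^N\frac1{D(j)\log j}
\ge\sum_{k=n}^N\bp(L=k)\,\frac{\log(k-n+2)}{\log k}
\ge\frac12\,\bp(L\ge2n),
$$
because $k-n+2\ge k/2+2\ge\sqrt k$ for $k\ge2n$. Letting $N\to\infty$
gives
\begin{equation}\label{upper}
\bp(\mbox{there is a cutpoint in }[2n,\infty))
\le2\sum_{j=n}^\infty\frac1{D(j)\log j}.
\end{equation}
If (\ref{series}) converges, the right side tends to $0$ as
$n\to\infty$, so the set of cutpoints is a.s.\ bounded. $\Box$

\section{Proof of the divergent part}

Fix $n\ge3$. Let $F$ be the smallest strong cutpoint in $[n,\infty)$,
with $F=\infty$ if there is none, and put $f_j=\bp(F=j)$. Since $n$ is
arbitrary, it suffices to show that $F<\infty$ a.s.

For $j\ge n$ let $B_j$ be the event that every site in $[n,j)$ is visited
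at least twice before $T_j$. Then $F=j$ if and only if $B_j$ occurs and,
after $T_j$, the walk steps to $j+1$ and never returns to $j$. By the
strong Markov property and Lemma A,
\begin{equation}\label{first}
f_j=\bp(B_j)\,E_j\,\frac{r_j}{t_j}.
\end{equation}

Now take $k\ge n$, stop the walk at $T_k$, and consider the smallest site
in $[n,k]$ visited just once by the stopped path. It exists, since $k$ is
visited just once. It equals $k$ if and only if $B_k$ occurs. It equals
$j<k$ if and only if $B_j$ occurs and, after $T_j$, the walk steps to
$j+1$ and reaches $k$ before returning to $j$. So Lemma A and
(\ref{first}) give
$$
1=\bp(B_k)+\sum_{j=n}^{k-1}\bp(B_j)\,E_j\,\frac{r_j}{t_j-t_k}
=\frac{f_kD(k)}{E_k}+\sum_{j=n}^{k-1}f_j\,\frac{t_j}{t_j-t_k}.
$$
Subtract $\bp(F<k)=\sum_{j=n}^{k-1}f_j$ from both sides and divide by
$D(k)=t_k/r_k$:
\begin{equation}\label{key}
\frac{\bp(F\ge k)}{D(k)}
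=\frac{f_k}{E_k}+\sum_{j=n}^{k-1}\frac{f_j\,r_k}{r_j+\cdots+r_{k-1}}
\le2\sum_{j=n}^{k}\frac{f_j\,r_k}{r_j+\cdots+r_k}.
\end{equation}
The inequality holds because $E_k\ge1/2$ and $r_k\le r_j$.

We divide (\ref{key}) by $\log k$ and sum over $k$ in
$G:=\{k\ge n:\ D(k)\le k^2\}$. For a given $j$, let $m$ be the least
element of $G$ with $m\ge j$; if there is none, $f_j$ does not appear.
By Lemma B the coefficient of $f_j$ on the right is
$$
2\sum_{k\in G,\,k\ge m}\frac{r_k}{(r_j+\cdots+r_k)\log k}
\le\frac2{\log m}\sum_{k=m}^\infty\frac{r_k}{r_m+\cdots+r_k}
\le\frac{2(1+2\log m)}{\log m}\le6.
$$
Moreover $\sum_jf_j\le1$, and the terms of (\ref{series}) with $k\ge n$,
$k\notin G$ add up to at most $\sum_{k\ge3}k^{-2}<1$. Therefore
\begin{equation}\label{lower}
\sum_{k=n}^\infty\frac{\bp(F\ge k)}{D(k)\log k}\le7.
\end{equation}
Every numerator here is at least $\bp(F=\infty)$. If (\ref{series})
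diverges, this forces $\bp(F=\infty)=0$. $\Box$

\section{Conclusions and open problems}

The bounds (\ref{upper}) and (\ref{lower}) hold for every transient walk
with $0\le p_i<1/2$, and their constants are absolute. In particular
(\ref{lower}) gives, for $3\le n\le N$,
$$
\bp(\mbox{there is no strong cutpoint in }[n,N])
\le7\left(\sum_{k=n}^N\frac1{D(k)\log k}\right)^{-1}.
$$

Theorem 1.1 covers walks to which Theorem A does not apply.

\medskip\noindent
{\bf Example 1.} Take integers $n_1\ge2$ and $n_{i+1}\ge2n_i$, and put
$\ell_i=n_{i+1}-n_i$. Let $U_{n_i}=1/(\ell_i+1)$, and let $U_k=1$ at all
other sites. Then $r_k$ has a constant value $\rho_i$ on $[n_i,n_{i+1})$,
and $\ell_i\rho_i=\rho_{i-1}-\rho_i$, where $\rho_0=1$. Thus
$t_{n_{i+1}}=\rho_i$, the walk is transient, and
$$
D(k)=n_{i+1}-k+1,\qquad n_i\le k<n_{i+1}.
$$
This block contributes at least
$(\log n_{i+1})^{-1}\sum_{s=2}^{\ell_i+1}1/s$ to (\ref{series}), a
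quantity tending to $1$. So there are infinitely many strong cutpoints
a.s., although $D$ is not eventually monotone and $D(n_i)=\ell_i+1$ can
exceed any prescribed function of $n_i$.

\medskip
On the other hand, the assumption $p_i\ge0$ cannot simply be dropped.

\medskip\noindent
{\bf Example 2.} Let $d_k=2$ if $k=2^{i^2}$ for some $i\ge1$, and
$d_k=k^2+2$ for all other $k\ge0$. Take $U_k=(d_{k-1}-1)/d_k$, which
makes some $p_k$ negative. Then $t_k=d_0\prod_{i<k}(1-1/d_i)$ and
$D(k)=d_k$, so (\ref{series}) converges. But each site $2^{i^2}$ is a
cutpoint with probability $1/2$. Hence there are infinitely many
cutpoints with probability at least $1/2$.

\medskip
We leave two questions unanswered.
\begin{itemize}
\item[(1)] What should replace (\ref{series}) when the $p_i$ may have
either sign?
\item[(2)] Do the criteria of \cite{WW} for sites with a prescribed local
time remain valid without their growth and monotonicity conditions, say
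when $p_i\ge0$ and $p_i\to0$?
\end{itemize}

\end{document}
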